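\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}

\title{Stability of Picard sheaves in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector bundle $E$ on a smooth projective curve of genus $g\ge 2$ determines a sheaf on the Jacobian, its \emph{Picard sheaf}. This sheaf is known to be stable when $E$ is stable of slope greater than $2g-1$. We prove that, on every complex curve, it is stable for all line bundles and for the general bundle of any rank, in every slope other than $g-1$. We deduce that the Picard sheaf on the moduli space of bundles of coprime rank and degree is stable whenever it is nonzero.
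\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\ge 2$, let $J=\Pic^0(C)$ be its Jacobian and let $\theta$ be the class of the theta divisor. Fix a point $x_0\in C$ and denote by $\cP$ the Poincar\'e bundle on $C\times J$ that is trivial along $\{x_0\}\times J$. A vector bundle $E$ of rank $r$ and degree $d$ on $C$ gives two coherent sheaves on $J$,
$$\Phi^i(E)=R^ip_{J*}(p_C^*E\otimes\cP),\qquad i=0,1.$$
Write $\chi=d-r(g-1)$. The \emph{Picard sheaf} of $E$ is $\Phi^0(E)$ if $\chi>0$ and $\Phi^1(E)$ if $\chi<0$. For general $E$ it has rank $|\chi|$, while for $\chi=0$ both sheaves are torsion. When $r=1$, these are the sheaves that present the symmetric products of $C$ over the Jacobian \cite{Sch63}. We are concerned with their slope stability with respect to $\theta$.

For line bundles, stability was proved by Kempf \cite{Kem90} in degree $2g-1$ and by Ein and Lazarsfeld \cite{EL92} in all higher degrees. Li \cite{Li91} treated the analogous bundle on the moduli space $U(r,d)$ for $d>2gr$, and Biswas, Brambila-Paz, G\'omez and Newstead \cite{BBGN02} treated the moduli space with fixed determinant. Further cases, and twists by a fixed bundle, are studied in \cite{BBN}. On the Jacobian, Hein and Ploog \cite{HP} showed that every stable bundle of slope greater than $2g-1$ has a stable Picard sheaf. In the intermediate range they obtained semistability in slope $g-2$ (dually, in slope $g$) for bundles that have a twist without cohomology. They observed that, in view of the examples of Raynaud \cite{Ray82}, what one can hope for is semistability for general $E$; see \cite[Corollary 1.13 and Remark 1.14]{HP}.

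In this note we confirm this hope in all ranks and degrees, with stability in place of semistability, and with no hypothesis on the curve. We show that the Picard sheaf is stable for every line bundle with $\chi\neq0$ (Theorem \ref{line}) and for the general vector bundle with $\chi\ne 0$ (Theorem \ref{general}). When the slope is an integer, we also show that the explicit condition of Hein and Ploog gives semistability throughout the intermediate range (Theorem \ref{integral}). Finally, we extend Li's theorem to all $d>r(g-1)$ (Theorem \ref{moduli}).

The method of \cite{EL92} and \cite{HP} is to restrict the sheaf to copies of $C$ inside $J$. Below slope $2g-1$ these restrictions can be unstable (see Remark \ref{hyp}), and we work on $J$ itself. The determinant of any nonzero subsheaf of $\Phi^0(E)$ turns out to be the inverse of an ample line bundle. If the subsheaf is canonically attached to a general $E$, this line bundle is invariant under translation by the points of order $r$. Its degree is then at least $r$, which is too large for the subsheaf to destabilize.

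Our arguments use the principal polarization. We make no claim about other polarizations on $J$, nor about Picard sheaves on $U(r,d)$ twisted by a second bundle of higher rank.

\section{Subsheaves of Picard sheaves and the case of line bundles}

For a coherent sheaf $S$ on $J$ we set
$$\deg S=\frac{c_1(S)\cdot\theta^{g-1}}{g!},$$
so that the theta divisor has degree one. If $S$ has positive rank, its slope is $\mu(S)=\deg S/\rk S$. Stability always means slope stability, and includes being torsion free. We write $\cP_x$ for the restriction of $\cP$ to $\{x\}\times J$, and we omit pull-backs to $C\times J$ from the notation. The map $x\mapsto\cP_x$ is an Abel--Jacobi embedding of $C$ in $\Pic^0(J)$, so its image generates that group.

\begin{theorem}\label{line}
Let $L$ be a line bundle of degree $d\neq g-1$ on $C$. Then the Picard sheaf of $L$ is stable.
\end{theorem}

Let us first recall some standard facts (see \cite{Mum70}, \cite{Muk81}). For any vector bundle $E$ there is an exact sequence
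\begin{equation}\label{complex}
0\to\Phi^0(E)\to K^0\xrightarrow{\ u\ }K^1\to\Phi^1(E)\to0
\end{equation}
with $K^0,K^1$ locally free, such that the fiber of $u$ at $M\in J$ computes the cohomology of $E\otimes M$. In particular $\Phi^0(E)$ is reflexive, and $\Phi^1(E)$ is supported on
$$Z_E=\{M\in J\mid H^1(C,E\otimes M)\ne0\}.$$
By Grothendieck--Riemann--Roch,
\begin{equation}\label{grr}
\deg\Phi^0(E)-\deg\Phi^1(E)=-r.
\end{equation}
By relative duality, the kernel and cokernel of the transpose of $u$ are $(-1)^*\Phi^0(F)$ and $(-1)^*\Phi^1(F)$, where $F=E^\vee\otimes\omega_C$. Finally, if $t_M$ denotes translation by $M\in J$, then
\begin{equation}\label{translate}
\Phi^i(E\otimes M)\cong t_M^*\Phi^i(E).
\end{equation}

\begin{lemma}\label{basic}
Assume that $Z_E$ has codimension at least two, and let $F=E^\vee\otimes\omega_C$.
\begin{enumerate}
\item[(a)] The sheaf $\Phi^0(E)$ has rank $\chi$ and degree $-r$.
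\item[(b)] The sheaf $\Phi^1(F)$ is torsion free, and it is stable if $\Phi^0(E)$ is.
\item[(c)] If $E$ is simple and $Z_E$ is empty or has codimension at least three, then $\Phi^0(E)$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{complex} and \eqref{grr}.

The map $u$ is surjective outside $Z_E$, so its transpose is injective. Hence $\Phi^0(F)=0$, and $G=(-1)^*\Phi^1(F)$ has projective dimension at most one and is locally free outside $Z_E$. Its dual is $\ker u=\Phi^0(E)$. By the Auslander--Buchsbaum formula, $G$ has depth at least $c-1$ at a point of codimension $c$. Therefore $G$ is torsion free. This gives (b), since a torsion free sheaf is stable if and only if its dual is.

Under the hypothesis of (c), the same estimate shows that $G$ is reflexive. So $G$ and its dual have spaces of endomorphisms of the same dimension. Up to a shift, $\Phi^1(F)$ is the Fourier--Mukai transform of $F$, regarded as a sheaf on $\Pic^0(J)$. This transform is an equivalence of derived categories \cite[Theorem 2.2]{Muk81}, so $\End(G)\cong\End(F)=\mathbb C$.
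\end{proof}

The next lemma is used in all that follows. It requires nothing of $E$.

\begin{lemma}\label{ample}
Let $E$ be a vector bundle on $C$ and let $S\subset\Phi^0(E)$ be a nonzero coherent subsheaf. Then $(\det S)^{-1}$ is ample.
\end{lemma}

\begin{proof}
Take $N$ so large that $\Phi^0(E(-Nx_0))=0$, and choose a filtration
$$E=E_0\supset E_1\supset\dots\supset E_m=E(-Nx_0)$$
whose quotients have length one. As $\cP_{x_0}$ is trivial, each quotient $\Phi^0(E_i)/\Phi^0(E_{i+1})$ is a subsheaf of $\cO_J$. Put $S_i=S\cap\Phi^0(E_i)$. Every nonzero quotient $S_i/S_{i+1}$ is an ideal sheaf, so its determinant is $\cO_J(-D_i)$ with $D_i$ effective or zero. Effective divisors on an abelian variety are nef. It is therefore enough to show that one of the $D_i$ is ample.

Let $S_j$ be the last nonzero term of the filtration and write $D=D_j$. The double dual of $S_j$ is $\cO_J(-D)$, and it maps injectively to the reflexive sheaf $\Phi^0(E)$. This map corresponds to a nonzero section
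$$\sigma\in H^0(C\times J,\ E\otimes\cP\otimes\cO_J(D)).$$

Suppose that $D$ is not ample. Then the group of translations preserving $\cO_J(D)$ is infinite \cite[\S6]{Mum70}. Its identity component is a nonzero abelian subvariety $B$, and $\cO_J(D)$ is algebraically trivial on every translate of $B$. Choose a translate $B'$ such that $\sigma$ is not identically zero on $C\times B'$. For all but finitely many $x\in C$, the line bundle $\cP_x(D)|_{B'}$ then has a nonzero section. Being algebraically trivial, it is trivial. It follows that the composition
$$C\to\Pic^0(J)\to\Pic^0(B)$$
is constant. This is impossible: the image of $C$ contains the origin and generates $\Pic^0(J)$, and the second map is surjective.
\end{proof}

For an ample line bundle $A$ on $J$, denote by $K(A)$ the finite group of points $M$ with $t_M^*A\cong A$.

\begin{lemma}\label{hodge}
If $A$ is ample, then $\deg A\ge|K(A)|^{1/2g}$. In particular, $\deg A\ge1$.
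\end{lemma}

\begin{proof}
We have $|K(A)|=(A^g/g!)^2$ by \cite[\S16]{Mum70}. The generalized Hodge inequality \cite[Theorem 1.6.1]{Laz04} reads
$$(A\cdot\theta^{g-1})^g\ge (A^g)\,(\theta^g)^{g-1}.$$
Since $\theta^g=g!$, dividing by $(g!)^g$ gives $(\deg A)^g\ge A^g/g!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Assume first that $d\ge g$. By Serre duality, $Z_L$ is isomorphic to the locus of effective line bundles of degree $2g-2-d$. This locus has dimension at most $g-2$, so $\Phi^0(L)$ has rank $\chi$ and degree $-1$. By Lemmas \ref{ample} and \ref{hodge}, a subsheaf $S$ of rank $0<k<\chi$ satisfies
$$\mu(S)\le-\frac1k<-\frac1\chi=\mu(\Phi^0(L)).$$
The case $d\le g-2$ follows from Lemma \ref{basic}(b).
\end{proof}

\begin{remark}\label{hyp}
Let $C$ be hyperelliptic, with pencil $H$, and let $g+1\le d\le2g-2$. Then the Picard sheaf is unstable on the general translates of both $C$ and $-C$.

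Up to a twist, its restriction to the first curve is $p_{1*}(p_2^*L_1(\Delta))$, where $\Delta\subset C\times C$ is the diagonal and $L_1$ is general of degree $d-1$. This bundle has degree $d+1-2g<0$ and contains $H^0(L_1)\otimes\cO_C$. Its restriction to the second curve is a twist of the kernel of $H^0(L_2)\otimes\cO_C\to L_2$, with $L_2$ general of degree $d+1$. This kernel has slope $-(d+1)/(d-g+1)<-2$ and contains $H^{-1}$.
\end{remark}

\section{The Picard sheaf of a general vector bundle}

Denote by $U(r,d)$ the moduli space of stable bundles of rank $r$ and degree $d$. For a line bundle $\xi$ of degree $d$, let $SU(r,\xi)$ be the subvariety of bundles with determinant $\xi$. Both are smooth and irreducible. The second is unirational: for $N$ large, each of its points is an extension of $\xi(N(r-1)x_0)$ by $\cO_C(-Nx_0)^{\oplus(r-1)}$.

\begin{theorem}\label{general}
Let $r\ge1$ and $d\ne r(g-1)$. For $E$ in a dense open subset of $U(r,d)$, the Picard sheaf of $E$ is stable of rank $|\chi|$. It is locally free if $|\chi|\ge g$.
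\end{theorem}

Every bundle of degree $d$ has a twist with determinant $\xi$. So by \eqref{translate}, it makes no difference whether we take $E$ general in $U(r,d)$ or in $SU(r,\xi)$.

\begin{lemma}\label{codim}
If $\chi>0$ and $E$ is general, then $Z_E$ is empty or has codimension at least $\chi+1$.
\end{lemma}

\begin{proof}
The locus $Z\subset U(r,d)$ of bundles with $H^1\neq0$ has codimension at least $\chi+1$. This is well known (cf.\ \cite{Sun91}), and we recall the reason. Consider the scheme of pairs $(F,[s])$, where $F=E^\vee\otimes\omega_C$ with $E\in U(r,d)$, and $s$ is a nonzero section of $F$. The Petri map
$$H^0(F^\vee\otimes\omega_C)\to H^0(F\otimes F^\vee\otimes\omega_C),\qquad t\mapsto s\otimes t,$$
is injective. So the scheme of pairs is smooth of dimension $\dim U(r,d)+\chi(F)-1$ at each of its points. It maps onto $Z$, and $\chi(F)=-\chi$.

The tensor product map $U(r,d)\times J\to U(r,d)$ is the composition of an automorphism and the first projection. Hence the preimage of $Z$ also has codimension at least $\chi+1$. The same is then true of its fiber $Z_E$ over a general point of the first factor.
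\end{proof}

If $\Phi^0(E)$ is not stable, we need a destabilizing subsheaf that involves no choices. We use the following one (cf.\ \cite[\S\S1.5--1.6]{HL10}).

\begin{definition}
Let $G$ be a nonzero reflexive sheaf on $J$, and let $\mu_{\max}(G)$ be the largest slope of a nonzero subsheaf. The \emph{socle} $\soc G$ is the saturation in $G$ of the sum of all stable subsheaves of slope $\mu_{\max}(G)$.
\end{definition}

The socle is nonzero and has slope $\mu_{\max}(G)$. Its formation commutes with translations of $J$, because translations preserve degrees.

If $\soc G=G$, then $G$ is a direct sum of stable sheaves. Indeed, take a maximal collection of stable reflexive subsheaves of slope $\mu_{\max}(G)$ whose sum is direct. Any other stable subsheaf of that slope lies in the saturation of this sum. So the sum has the same rank and degree as $G$. Its inclusion in $G$ is then an isomorphism in codimension one, and therefore an isomorphism, as both sheaves are reflexive.

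The next lemma regards the determinant of the socle as a map to a Picard variety. A similar device is known for natural bundles on elliptic curves; see the survey \cite{CLV}.

\begin{lemma}\label{torsion}
Assume that $\chi>0$. Let $E\in SU(r,\xi)$ be general, and put $A=(\det\soc\Phi^0(E))^{-1}$. Then $K(A)$ contains the group $J[r]$ of $r$-torsion points.
\end{lemma}

\begin{proof}
We first check that $E\mapsto\det\soc\Phi^0(E)$ is a morphism on a dense open subset of $SU(r,\xi)$. Choose a family $(E_t)_{t\in T}$ of stable bundles with determinant $\xi$, where $T$ is a smooth irreducible variety dominating $SU(r,\xi)$. We are free to shrink $T$ and to replace it by a generically finite cover. We may thus assume that the sheaves $G_t=\Phi^0(E_t)$ form a flat family.

On the geometric generic fiber, take the Harder--Narasimhan filtration, and refine its first step to a filtration with stable quotients of the same slope. Stability and semistability are open conditions \cite{Mar76}. So we may assume that this filtration is defined over $T$ and restricts to one of the same kind on every $G_t$. Let $Q_{1,t},\dots,Q_{l,t}$ be the double duals of the stable quotients of the first step.

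Every stable subsheaf of $G_t$ of maximal slope has double dual isomorphic to one of the $Q_{i,t}$. Conversely, every nonzero map $Q_{i,t}\to G_t$ is injective. Therefore $\soc G_t$ is the saturation of the image of
$$\bigoplus_i\ \Hom(Q_{i,t},G_t)\otimes Q_{i,t}\longrightarrow G_t.$$
Double duals, spaces of homomorphisms, images and saturations all commute with base change over a dense open subset of $T$. The socles thus form a flat family there, and their determinants give a morphism to $\Pic(J)$. The value of this morphism at $t$ depends only on the isomorphism class of $E_t$. As we are in characteristic zero, it is induced by a rational map on $SU(r,\xi)$, as claimed.

The components of $\Pic(J)$ are isomorphic to an abelian variety, and $SU(r,\xi)$ is unirational. So this rational map is constant. In other words, there is a line bundle $A$ such that $\det\soc\Phi^0(E)\cong A^{-1}$ for all $E$ in a dense open subset $V$.

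The finite group $J[r]$ acts on $SU(r,\xi)$ by tensor product. After shrinking $V$ we may assume that it is invariant. For $E\in V$ and $M\in J[r]$, equation \eqref{translate} gives
$$A^{-1}\cong\det\soc\Phi^0(E\otimes M)\cong t_M^*\det\soc\Phi^0(E)\cong t_M^*A^{-1}.$$
Hence $M\in K(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Assume first that $\chi>0$. By Lemmas \ref{codim} and \ref{basic}, the sheaf $G=\Phi^0(E)$ has rank $\chi$ and degree $-r$. If $\chi=1$, it is a line bundle and hence stable. Suppose then that $\chi\ge2$, so that $G$ is simple by Lemma \ref{basic}(c).

Let $k$ be the rank of $\soc G$ and let $A=(\det\soc G)^{-1}$. This line bundle is ample by Lemma \ref{ample}, and $|K(A)|\ge r^{2g}$ by Lemma \ref{torsion}. Lemma \ref{hodge} then gives $\deg A\ge r$. Therefore
$$-\frac r\chi=\mu(G)\le\mu_{\max}(G)=\mu(\soc G)\le-\frac rk.$$
This forces $k=\chi$, that is, $\soc G=G$. So $G$ is a direct sum of stable sheaves. As it is simple, it is stable.

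The map $E\mapsto E^\vee\otimes\omega_C$ is an isomorphism of moduli spaces that changes the sign of $\chi$. So the case $\chi<0$ follows from Lemma \ref{basic}(b).

Finally, if $\chi\ge g$, then $Z_E$ is empty by Lemma \ref{codim}. The map $u$ in \eqref{complex} is then surjective, so both $\Phi^0(E)$ and $\Phi^1(E^\vee\otimes\omega_C)$ are locally free.
\end{proof}

\section{Bundles of integral slope with a theta divisor}

The proof of Theorem \ref{general} does not say which bundles are general. When the slope $\mu=d/r$ is an integer, there is an explicit sufficient condition for semistability. Recall that $E$ \emph{has a theta divisor} if $H^0(E\otimes M)=0$ for some, and hence for the general, line bundle $M$ of degree $g-1-\mu$. Such a bundle is semistable. Conversely, every semistable bundle of rank two and even degree has a theta divisor \cite{Ray82}.

\begin{theorem}\label{integral}
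Let $E$ be a vector bundle of integral slope $\mu$, with $g\le\mu\le2g-1$. If $E$ has a theta divisor, then its Picard sheaf is semistable.
\end{theorem}

The proof rests on a quantitative form of Lemma \ref{ample}. It uses bundles of the kind introduced by Raynaud in \cite{Ray82}.

\begin{lemma}\label{estimate}
Let $E$ be semistable of slope $\mu$, and let $S\subset\Phi^0(E)$ be a subsheaf of rank $k>0$. Let $s$ be the generic rank of the evaluation map $\ev\colon S\to E\otimes\cP$ on $C\times J$, and put $A=(\det S)^{-1}$. Then
$$\frac{gs}{\deg A}\le\mu+1-\frac ks.$$
\end{lemma}

\begin{proof}
Take a general point $M\in J$, so that the fiber $S_M$ is a $k$-dimensional subspace of $H^0(E\otimes M)$. Evaluation at a general point $y_0\in C$ gives $s$ independent linear forms on $S_M$. Complete them to a basis of $S_M^\vee$ by forms $\lambda_1,\dots,\lambda_{k-s}$, where $\lambda_i$ is evaluation at a point $y_i\ne y_0$ followed by a linear form on the fiber $E_{y_i}$. The points $y_1,\dots,y_{k-s}$ need not be distinct. We regard $\lambda_i$ as a map $S\to\cP_{y_i}$, and set $A'=A\otimes\bigotimes_i\cP_{y_i}$. Then
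$$\sigma=(\textstyle\bigwedge^s\ev)\wedge\lambda_1\wedge\dots\wedge\lambda_{k-s}$$
is a nonzero section of $\bigwedge^sE\otimes\cP^{s}\otimes A'$. It is defined where $S$ is locally free, and so extends to all of $C\times J$.

We claim that $\sigma$ vanishes on the divisor $(y_1+\dots+y_{k-s})\times J$. Suppose that a point $y$ occurs $n$ times, say as $y_1,\dots,y_n$. Fix a general $M$, a local coordinate $z$ at $y$, and a trivialization of $E\otimes M$ near $y$. The rows of the matrix of $\ev$ generate a submodule of $S_M^\vee\otimes\mathbb C[[z]]$ of rank $s$. Let $R$ be its saturation. The forms $\lambda_1,\dots,\lambda_n$ are independent and lie in $R/zR$. Hence $R$ has a basis $\rho_1,\dots,\rho_s$ with $\rho_i\equiv\lambda_i$ modulo $z$ for $i\le n$. Each component of $\bigwedge^s\ev$ is a multiple of $\rho_1\wedge\dots\wedge\rho_s$. So in the formula for $\sigma$ we may replace $\lambda_i$ by $\lambda_i-\rho_i$ for $i\le n$. This shows that $z^n$ divides $\sigma$, and proves the claim.

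Taking the direct image to $C$, we obtain a nonzero section of
\begin{equation}\label{tensor}
(\textstyle\bigwedge^sE)(-y_1-\dots-y_{k-s})\otimes V,\qquad V=p_{C*}(\cP^s\otimes A').
\end{equation}

By Lemma \ref{ample}, $A'$ is ample. Thus $V$ is the pull-back, under $x\mapsto\cP_x^s$, of the Fourier--Mukai transform of $A'$. The isogeny $J\to\Pic^0(J)$ defined by $A'$ pulls this transform back to $H^0(A')\otimes A'^{-1}$ \cite[Proposition 3.11]{Muk81}. On an \'etale cover of $C$, the bundle $V$ is therefore a sum of copies of one line bundle, and so it is semistable.

Let $a_1,\dots,a_g>0$ be the eigenvalues of the Hermitian form of $A$ with respect to that of $\theta$, so that $\deg A=\frac1g\sum a_i$. By the same formula, the first Chern class of the transform divided by its rank is minus the dual form, whose eigenvalues are the $1/a_i$. The degree of a class on the Abel--Jacobi curve is the sum of its eigenvalues. Hence $V$ has slope $-s^2\sum1/a_i$.

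Tensor products and exterior powers of semistable bundles are semistable in characteristic zero. So the bundle \eqref{tensor} is semistable. As it has a nonzero section, its slope is nonnegative:
$$s^2\sum_i\frac1{a_i}\le s\mu-(k-s).$$
The lemma follows, because $\sum1/a_i\ge g^2/\sum a_i=g/\deg A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Put $c=\mu-g+1$, so that $1\le c\le g$. For general $M\in J$ and general points $x_1,\dots,x_c$, the bundle $E\otimes M(-x_1-\dots-x_c)$ has no cohomology. Hence evaluation at these $c$ points is injective on $H^0(E\otimes M)$, and $\Phi^1(E)$ is a torsion sheaf. Then $\Phi^0(E)$ has rank $rc$, and by \eqref{grr} its slope is at least $-1/c$.

Let $S$, $k$, $s$ and $A$ be as in Lemma \ref{estimate}, and write $\kappa=k/s$. Evaluation at each $x_j$ has rank at most $s$ on $S_M$, so $\kappa\le c\le g$. Therefore $(c-\kappa)(g-\kappa)\ge0$, that is, $\kappa(g+c-\kappa)\le gc$. Since $\mu+1=g+c$, the lemma gives
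$$\deg A\ge\frac{gs}{g+c-\kappa}\ge\frac{s\kappa}{c}=\frac kc.$$
Thus $\mu(S)\le-1/c\le\mu(\Phi^0(E))$.
\end{proof}

\section{Picard sheaves on moduli spaces of higher rank}

In this last section $r\ge2$ and $d$ are coprime. Then $U=U(r,d)$ is projective and carries a universal bundle $\cE$. Its \emph{Picard sheaf} is $\cW=p_{U*}\cE$, which is nonzero exactly when $\chi>0$.

We polarize $U$ by a generalized theta bundle $\Theta$. This is the inverse of the determinant of the cohomology of $\cE\otimes F_0$, where $F_0$ is a bundle on $C$ of slope $g-1-d/r$. We use two results of Drezet and Narasimhan \cite{DN89}: the Picard group of $SU(r,\xi)$ is infinite cyclic, and $\Theta$ restricts to a positive multiple of its ample generator $\Theta_\xi$.

\begin{theorem}\label{moduli}
If $d>r(g-1)$, then $\cW$ is stable with respect to $\Theta$.
\end{theorem}

Fix a saturated subsheaf $S\subset\cW$ of rank $0<k<\chi$, and set
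$$\delta=k\,c_1(\cW)-\chi\,c_1(S).$$
We must show that $\delta\cdot\Theta^{\dim U-1}>0$. The class $\delta$ is unchanged if $\cW$ and $S$ are twisted by the same line bundle. By the proof of Lemma \ref{codim}, there is an open set $U^\circ\subset U$, with complement of codimension at least two, on which $H^1(E)=0$ and $S$ is a subbundle of $\cW$.

We first treat the directions along which the determinant is constant. Hecke curves are the usual tool for this (cf.\ \cite{BBGN02}, \cite{BBN}), and we include the argument for completeness.

\begin{lemma}\label{hecke}
There is a map $\mathbb P^1\to U$, with image in a fiber of the determinant, on which $\delta$ has positive degree.
\end{lemma}

\begin{proof}
Consider triples $(x,E^-,\Pi)$, where $x\in C$, the bundle $E^-$ has rank $r$ and degree $d-1$, and $\Pi$ is a two-dimensional subspace of $E^-(x)/E^-$. Let $E^+\subset E^-(x)$ be the preimage of $\Pi$. The lines $t\subset\Pi$ give bundles $E^-\subset E_t\subset E^+$ of degree $d$, all with the same determinant.

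The stack of quadruples $(x,E^-,\Pi,t)$ is a $\mathbb P^1$-bundle over the stack of triples. A quadruple is also given by the bundle $E=E_t$, the point $x$, a hyperplane in the fiber $E_x$, and a plane $\Pi$ containing $E/E^-$. So the stack of quadruples is irreducible and maps smoothly onto the stack of bundles of rank $r$ and degree $d$.

In the latter stack, the Harder--Narasimhan stratum with ranks $r_i$ and decreasing slopes $\mu_i$ has codimension $\sum_{i<j}r_ir_j(\mu_i-\mu_j+g-1)$. This is at least two for every unstable stratum. Hence the bundles not in $U^\circ$ have codimension at least two, and for a general triple all the $E_t$ lie in $U^\circ$. By the second description, we may also assume that for some $t$ the space $S_{E_t}\subset H^0(E_t)$ is not contained in $H^0(E^-)$. Indeed, the value of a nonzero section at a general point does not lie in a general hyperplane.

The bundles $E_t$ form a family $\cE'$ on $C\times\mathbb P^1$, with an exact sequence
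$$0\to E^-\boxtimes\cO_{\mathbb P^1}\to\cE'\to\cO_x\boxtimes\cO_{\mathbb P^1}(-1)\to0.$$
Its direct image $\cW'$ on $\mathbb P^1$ is a subbundle of $H^0(E^+)\otimes\cO_{\mathbb P^1}$. It has degree $-1$, by this sequence and the vanishing of $H^1(E_t)$. The pull-back of $\cW$ is $\cW'$ up to a twist, and $S$ gives a subbundle $S'\subset\cW'$ of rank $k$.

A subbundle of a trivial bundle on $\mathbb P^1$ has negative degree unless it is constant. If $S'$ were constant, its fiber would lie in $\bigcap_tH^0(E_t)=H^0(E^-)$, which we have excluded. Hence $\deg S'\le-1$, and $\delta$ has degree at least $\chi-k>0$ on $\mathbb P^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
The tensor product map $\tau\colon SU(r,\xi)\times J\to U$ is finite and \'etale. As $SU(r,\xi)$ is unirational, every divisor class on this product is a sum of classes coming from the two factors. Write $\tau^*\delta=\delta_1+\delta_2$. By Grothendieck--Riemann--Roch, $\tau^*\Theta$ is numerically equivalent to $a\Theta_\xi+b\theta$ with $a,b>0$. So if $N=\dim SU(r,\xi)$, the number $\delta\cdot\Theta^{\dim U-1}$ is a combination with positive coefficients of
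$$\delta_1\cdot\Theta_\xi^{N-1}\qquad\text{and}\qquad\delta_2\cdot\theta^{g-1}.$$

Each fiber of the determinant is the isomorphic image of some $SU(r,\xi)\times\{M\}$. By Lemma \ref{hecke}, $\delta_1$ is therefore a positive multiple of $\Theta_\xi$, and the first number is positive.

For general $E\in SU(r,\xi)$, the preimage of $U^\circ$ in $\{E\}\times J$ has complement of codimension at least two. On this preimage, $\tau^*\cW$ is a twist of $\Phi^0(E)$ by a line bundle, and $\tau^*S$ is a subbundle of rank $k$. Since $\Phi^0(E)$ is stable by Theorem \ref{general}, the second number is positive as well.
\end{proof}

\end{document}
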